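\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Prym}{\mathrm{Pr}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\begin{document}
\title{Cylinder homomorphisms and Prym constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

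\begin{abstract}
M.~Shen described the primitive cohomology, the Chow group and the second
Brauer group of cubic fourfolds and of conic bundles over $\PP^3$ by means of
a surface with involution. We give a short proof covering both cases. It rests
on the fact that the image of the cylinder homomorphism is the kernel of
push-forward to $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

The lines in the singular fibers of a conic bundle over $\PP^2$ form a curve
with involution, whose Prym variety is the intermediate Jacobian of the total
space \cite{cg,beauville}. Over $\PP^3$ these lines form a surface $S$ with an
involution $\sigma$, and the Prym variety is replaced by the following groups.

\begin{defn}[\cite{shen}]
If $\sigma$ acts on an abelian group $\Lambda$, the subgroup
$\Prym(\Lambda,\sigma)=(\sigma-1)\Lambda$ is called the \emph{Prym part} of
$\Lambda$.
\end{defn}

The main result of Shen \cite[Theorems 4.7 and 6.8]{shen} concerns a fourfold
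$X$ which is either a conic bundle over $\PP^3$ with discriminant of odd degree,
or a smooth cubic. In the second case $S$ is the surface of lines meeting a
general line $l$. The Abel--Jacobi homomorphism $\Phi$ identifies the primitive
cohomology and the homologically trivial $1$-cycles of $X$ with Prym parts
attached to $S$. It also maps the second Brauer group of $X$ onto the Prym part
of $\Br(S)$, with an explicit finite kernel $K$.

We prove this result by computing the image of the cylinder homomorphism $\Psi$.
For a conic bundle $f:X\to\PP^3$ we show that
\begin{equation}\label{main}
\operatorname{Im}\Psi=\ker f_*\qquad\text{in }\HH^4(X,\Z)\text{ and in }\CH_1(X).
\end{equation}
In cohomology the reason is that the complement of the discriminant is an affine
threefold. For cycles it is the theorem of Tsen and Lang. Since
$\Phi\Psi=\sigma-1$, the Prym parts are the images under $\Phi$ of images of
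$\Psi$, and the rest is formal. The cubic is handled by blowing up $l$.

Shen's route goes through the $\Z[\sigma]$-module structure of $\HH^2(S,\Z)$,
the discriminants of several lattices, and a direct computation of $\Psi\Phi$.
For the cubic it also requires a degeneration of the incidence correspondence
and a proof that $\HH_1(S,\Z)=0$. None of these auxiliary results is needed
here, and no result of \cite{shen} is assumed. We also find that the
$2$-torsion summand left undetermined in \cite[Theorem 6.8(ii)]{shen} is zero.

The ingredients have precedents. Izadi \cite{izadi} based her Prym construction
for the cohomology of cubics on the surjectivity of $\Psi$. Proving
surjectivity by discarding the singular fibers goes back to Beauville
\cite[Th\'eor\`eme 2.1]{beauville}. The closest argument to ours is its
adaptation to fourfolds in \cite[\S2.2]{bfk}, credited there in part to
Kuznetsov. That argument blows up the critical surface of $f$ and uses the
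degeneration of a spectral sequence from mixed Hodge theory. We delete the
critical surface instead, which leaves two Gysin sequences and works over $\Z$.
Our treatment of $1$-cycles follows the fiberwise method of
\cite[Chapitre III]{beauville}; the use of reduced norms for cycles on conic
bundles is familiar from Bloch \cite{bloch}. Huybrechts \cite{huybrechts}
reproved the Hodge and Chow statements for cubics, relying for the former on
the hyperk\"ahler variety of lines and on deformation arguments.

One point in Shen's statement needs care. For a cubic, $K$ is said to be
independent of the general line $l$. We prove this with ``general'' meaning
very general, and we show that it is false for Zariski general lines.

The paper is arranged as follows. Section 2 proves \eqref{main}, and Section 3
derives the Prym constructions from it. Sections 4 and 5 check the hypotheses
for cubics and for conic bundles, which completes the proof. Section 6 contains
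the counterexample just mentioned and is not used elsewhere.

\medskip
\textbf{Notation and conventions.}

(1) Varieties are complex. Cohomology has integral coefficients unless others
are shown. We write $\A_i(Y)\subset\CH_i(Y)$ for the homologically trivial
cycles and $\Hdg^{2k}(Y)$ for the integral Hodge classes, torsion included. The
group $T^{2k}(Y)=\HH^{2k}(Y)/\Hdg^{2k}(Y)$ is free.

(2) We put $G=\{1,\sigma\}$, so that
$\HH^1(G,\Lambda)=\ker(\sigma+1)/(\sigma-1)\Lambda$. On the Prym part of a
subgroup of $\HH^2(S)$ we use the form $\langle a,b\rangle=\frac12\,a\cdot b$.

(3) The bundles $\PP(\sE)$ and $\mathrm{Gr}(2,\sE)$ parameterize subspaces of
the fibers of $\sE$. The letter $h$ denotes the hyperplane class of $B=\PP^3$
and its pull-backs.

\section{The cylinder homomorphism}

Throughout Sections 2 and 3, $f:X\to B$ is a conic bundle. That is, $X$ is a
smooth fourfold in $\PP(\sE)$, with $\sE$ of rank $3$, defined by a line
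subbundle $\sL^{-1}\subset\operatorname{Sym}^2\sE^*$ of generically
nondegenerate quadratic forms. Let $\xi$ be the class of $\calO_{\PP(\sE)}(1)$
on $X$. Let $\Delta\subset B$ be the discriminant and $d$ its degree. Let
$S\subset\mathrm{Gr}(2,\sE)$ be the variety of lines contained in fibers of $f$,
with projection $\pi:S\to B$. The involution $\sigma$ exchanges the two lines of
a fiber, and its fixed points are the double lines.

\begin{assm}\label{assm}
$S$ is a smooth irreducible surface, and $\sigma$ has finitely many fixed points.
\end{assm}

Let $\calV$ be the tautological rank $2$ bundle on $S$ and $\sC=\PP(\calV)$ the
universal line, with its maps $p:\sC\to S$ and $q:\sC\to X$. The Abel--Jacobi
and cylinder homomorphisms are
\[
\Phi=p_*q^*,\qquad \Psi=q_*p^*.
\]
They are adjoint for the intersection pairings.

Near the vertex of a fiber of rank $2$, the fourfold has an analytic equation
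$uv=t$, where $t$ is a function on $B$. Smoothness of $X$ gives $dt\neq0$. Thus
$\Delta=\{t=0\}$ is smooth there, and $q$ embeds the two sheets of $\sC$ as the
transverse divisors $u=0$ and $v=0$.

Let $\Sigma\subset X$ be the set of singular points of fibers. It consists of
finitely many lines and one irreducible surface birational to $\Delta$. The
class $[\Sigma]$ of this surface satisfies $f_*[\Sigma]=dh$.

\begin{lem}\label{identities}
As correspondences modulo rational equivalence,
\[
f_*\Psi=0,\qquad \Psi(\sigma+1)=f^*\pi_*,\qquad \Phi\Psi=\sigma-1.
\]
\end{lem}

\begin{proof}
We have $f_*\Psi=\pi_*p_*p^*=0$. As $f$ is flat, $f^*\pi_*$ is given by the
cycle $[S\times_BX]$, which is the sum of $\sC$ and its translate by $\sigma$.

The last identity is proved as in \cite[Lemma 6.7]{shen}. The composite
$\Phi\Psi$ is given by a $2$-cycle supported on $S\times_BS$, which is the union
of the graph of $\sigma$ and the diagonal. So $\Phi\Psi=m\sigma+n$. The
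transversality of the two sheets gives $m=1$. Finally
$\Phi\Psi[S]=\Phi f^*[\Delta]=p_*p^*\pi^*[\Delta]=0$, so $m+n=0$.
\end{proof}

\begin{prop}\label{cohomology}
Let $R=\Z$ or $\Z/n\Z$. Every $\alpha\in\HH^4(X,R)$ with $f_*\alpha=0$ has the
form $\Psi(a)+m[\Sigma]$ with $a\in\HH^2(S,R)$ and $m\in R$. For $R=\Z$ one has
$m=0$, and so $\ker f_*=\Psi(\HH^2(S))$.
\end{prop}

\begin{proof}
All coefficients are in $R$. Put $D=f^{-1}(\Delta)$. The smooth affine threefold
$U=B\setminus\Delta$ has the homotopy type of a complex of real dimension at
most $3$ \cite{af}, so $\HH^4(U)=0$. The Gysin sequence
\[
\HH^4(U)\longrightarrow\HH^4(X\setminus D)\xrightarrow{\ f_*\ }\HH^2(U)
\]
of the oriented $2$-sphere bundle $X\setminus D\to U$ shows that $\alpha$
vanishes on $X\setminus D$.

The divisor $D\setminus\Sigma$ of $X\setminus\Sigma$ is smooth, and it has the
Gysin sequence
\[
\HH^2(D\setminus\Sigma)\longrightarrow\HH^4(X\setminus\Sigma)
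\longrightarrow\HH^4(X\setminus D).
\]
The map $q$ identifies $D\setminus\Sigma$ with $\sC\setminus q^{-1}(\Sigma)$,
which is a bundle of affine lines over the complement of a finite subset of $S$.
Hence $p^*$ identifies $\HH^2(S)$ with $\HH^2(D\setminus\Sigma)$, and the first
arrow becomes $a\mapsto\Psi(a)|_{X\setminus\Sigma}$. So for some $a$ the class
$\alpha-\Psi(a)$ vanishes on $X\setminus\Sigma$. It therefore comes from
$\HH^4(X,X\setminus\Sigma)=\HH_4(\Sigma)=R\,[\Sigma]$. Applying $f_*$ to
$\alpha=\Psi(a)+m[\Sigma]$ gives $md=0$ in $R$.
\end{proof}

\begin{prop}\label{chow}
The kernel of $f_*:\CH_1(X)\to\CH_1(B)$ is $\Psi(\CH_0(S))$. Consequently
$\A_1(X)=\Psi(\A_0(S))$.
\end{prop}

\begin{proof}
We first lift rational equivalences from $B$. Let $W\subset B$ be an irreducible
surface, $k=\C(W)$ and $\varphi\in k^*$. We claim that $\varphi$ is a norm from
the residue field of a closed point of the conic $X_k$. This is clear if $X_k$
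has a rational point, in particular if it is singular. Otherwise $X_k$ is the
conic of a quaternion division algebra $Q$. By the Tsen--Lang theorem
\cite{lang}, every quadratic form in five variables over $k$ is isotropic. So
$\mathrm{Nrd}(u)=\varphi t^2$ has a nonzero solution $(u,t)\in Q\times k$, and
$t\ne0$ as $Q$ is a division algebra. Any quadratic subfield of $Q$ containing
$u/t$ splits $Q$, so it is the residue field of a point of $X_k$. This proves
the claim.

The closure of this point is a surface in $X$ carrying a function $\varphi'$ of
norm $\varphi$, and $f_*\operatorname{div}\varphi'=\operatorname{div}\varphi$ by
\cite[Proposition 1.4]{fulton}. Hence every class in $\ker f_*$ is represented
by a cycle $z$ with $f_*z=0$ as a cycle.

For each irreducible curve $C\subset B$, the components of $z$ dominating $C$
now define a $0$-cycle of degree zero on the conic $X_{\C(C)}$. Such a cycle is
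rationally trivial. Indeed, either the conic is smooth of genus zero, or it has
rank $2$ and every closed point is equivalent to a multiple of the vertex.
Taking closures, we find that $z$ is equivalent to a sum of components of
fibers. A smooth fiber is equivalent to a pair of lines, since $\CH_0(B)=\Z$.
Thus $z=\Psi(a)$ for a $0$-cycle $a$.

The last assertion follows from $\A_1(B)=0$ and $\deg a=\xi\cdot\Psi(a)$.
\end{proof}

\section{Prym constructions}

\subsection{Primitive classes}
Let $\HH^4(X)_\prim$ consist of the classes orthogonal to all products of two
elements of $\HH^2(X)$. Let $M\subset\HH^2(S)$ be the saturation of the image of
$\HH^2(\mathrm{Gr}(2,\sE))$. This image is generated by $h$ and $g=-c_1(\calV)$.

\begin{lem}\label{primitive}
The subgroup $M^\perp$ is stable under $\sigma$, and
$\HH^4(X)_\prim=\Psi(M^\perp)$.
\end{lem}

\begin{proof}
The equation of a singular conic is the product of the equations of its two
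lines. So the line bundle $\mathscr N=\pi^*\sE/\calV$ satisfies
$\mathscr N\otimes\sigma^*\mathscr N\cong\pi^*\sL$. Hence
$g+\sigma g\in\Z h$, and $M$ and $M^\perp$ are stable.

The space $\HH^2(X,\Q)$ is spanned by $h$ and $\xi$. Indeed, a class has the
same degree on all the lines, because $S$ is connected. After subtracting a
multiple of $\xi$ it vanishes on every fiber, and then it comes from $B$ because
$R^1f_*\Q=0$. So the primitive classes are those orthogonal to $h^2$, $h\xi$ and
$\xi^2$. On the $\PP^1$-bundle $\sC$ one reads off
\[
\Phi(h^2)=0,\qquad\Phi(h\xi)=h,\qquad\Phi(\xi^2)=g .
\]
By adjointness, $\Psi(a)$ is primitive if and only if $a\in M^\perp$. A primitive
class is orthogonal to $h^2$, so it is killed by $f_*$ and lies in the image of
$\Psi$ by Proposition \ref{cohomology}.
\end{proof}

\subsection{Brauer groups}
For a smooth projective variety $Y$, let $\Br_k(Y)$ be the torsion subgroup of
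the Deligne cohomology group $\HH^{2k+1}_{\mathcal D}(Y,\Z(k))$. Then
$\Br_1(S)=\Br(S)$, and $\Br_2(X)$ is the \emph{second Brauer group} of
\cite{shen}. Correspondences act on Deligne cohomology and on the standard exact
sequence \cite{ev}
\[
0\to T^{2k}(Y)\to\HH^{2k}(Y,\C)/F^k\to\HH^{2k+1}_{\mathcal D}(Y,\Z(k))
\to\HH^{2k+1}(Y).
\]
Taking torsion gives the exact sequence
\begin{equation}\label{brauer}
0\to T^{2k}(Y)\otimes\Q/\Z\to\Br_k(Y)\to\HH^{2k+1}(Y)_{\mathrm{tor}}.
\end{equation}

\subsection{The general theorem}
When $d$ is odd, the algebraic class
\[
\zeta=[\Sigma]-\tfrac{d-1}{2}\,h\xi
\]
satisfies $f_*\zeta=h$.

\begin{thm}\label{general}
In addition to Assumption \ref{assm}, suppose that $d$ is odd, that $b_1(S)=0$
and that $\HH^5(X)$ is torsion free. Then:

(i) $\Phi:\HH^4(X)_\prim\to\Prym(M^\perp,\sigma)(-1)$ is an isomorphism of Hodge
structures, and $\langle\Phi\alpha,\Phi\beta\rangle=-\alpha\cdot\beta$.

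(ii) $\Phi:\A_1(X)\to\Prym(\A_0(S),\sigma)$ is an isomorphism of uniquely
divisible groups.

(iii) With $K\cong\HH^1(G,T^2(S))$, there is an exact sequence
\[
0\to K\to\Br_2(X)\xrightarrow{\ \Phi\ }\Prym(\Br(S),\sigma)\to0 .
\]
\end{thm}

\begin{proof}
(i) By Lemmas \ref{identities} and \ref{primitive},
$\Phi(\HH^4(X)_\prim)=\Phi\Psi(M^\perp)=\Prym(M^\perp,\sigma)$. If $a\in M^\perp$
then $\pi_*a=0$, because $a\cdot h=0$. So $\Psi(\sigma a)=-\Psi(a)$ and
\begin{equation}\label{minus2}
\Psi\Phi\Psi(a)=\Psi(\sigma a-a)=-2\Psi(a).
\end{equation}
Thus $\Psi\Phi=-2$ on $\HH^4(X)_\prim$, and adjointness gives the formula for
the pairings. By Poincar\'e duality and universal coefficients, $\HH^4(X)$ is
torsion free along with $\HH^5(X)$. So $\Phi$ is injective on $\HH^4(X)_\prim$.
It is a morphism of Hodge structures, being induced by an algebraic cycle.

(ii) Proposition \ref{chow} gives $\Phi(\A_1(X))=\Prym(\A_0(S),\sigma)$. The
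group $\A_0(S)$ is divisible. By Roitman's theorem \cite{roitman} its torsion is
that of the Albanese variety, which is zero. So $\A_0(S)$ and its Prym part are
uniquely divisible. If $a\in\A_0(S)$ and $\Phi\Psi(a)=0$, then $\sigma a=a$.
Hence $a=(\sigma+1)(a/2)$ and $\Psi(a)=f^*\pi_*(a/2)=0$.

(iii) Put $T=T^2(S)$. Proposition \ref{cohomology} gives
$\HH^4(X)=\Psi(\HH^2(S))+\Z\zeta$, so $\Psi:T\to T^4(X)$ is onto. By
\eqref{brauer} we have $\Br_2(X)=T^4(X)\otimes\Q/\Z$. Hence
$\Psi:\Br(S)\to\Br_2(X)$ is onto, and $\Phi(\Br_2(X))=\Prym(\Br(S),\sigma)$.

As $f^*\HH^4(B)$ is algebraic, \eqref{minus2} holds for all $a\in T$. So $\Phi$
maps $T^4(X)$ isomorphically onto $(\sigma-1)T$. By \eqref{brauer} the kernel of
$\Phi$ on $\Br_2(X)$ is therefore
\[
\ker\bigl((\sigma-1)T\otimes\Q/\Z\to T\otimes\Q/\Z\bigr)
\cong\bigl(T/(\sigma-1)T\bigr)_{\mathrm{tor}}.
\]
The saturation of $(\sigma-1)T$ in $T$ is $\ker(\sigma+1)$, so this group is
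$\HH^1(G,T)$.
\end{proof}

\section{Cubic fourfolds}

In this section $X\subset\PP^5$ is a smooth cubic with hyperplane class $H$, and
$F$ is its variety of lines. For $l\in F$, let $S_l\subset F$ be the surface of
lines meeting $l$, with the involution $\sigma$ given by residual lines. Let
$\epsilon:\tilde X\to X$ be the blow-up of $l$, with exceptional divisor $E$.

We recall the classical set-up; see \cite[\S3]{voisin},
\cite[\S2.1]{huybrechts} and \cite[\S2]{izadi}. For $l$ in a dense Zariski open
subset $F^\circ\subset F$, the normal bundle of $l$ is $\calO^2\oplus\calO(1)$,
and projection from $l$ is a conic bundle $f:\tilde X\to B$ whose discriminant
is a quintic with $16$ nodes. Its surface of lines is $(S_l,\sigma)$ and
satisfies Assumption \ref{assm}. We take $F^\circ$ small enough that the $S_l$
form a smooth family. The Abel--Jacobi and cylinder homomorphisms of $X$ are
$\Phi_l=\Phi\epsilon^*$ and $\Psi_l=\epsilon_*\Psi$.

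Here $g$ is the Pl\"ucker class. Let $g'$ be the class of the curve of lines
through a point of $l$, and put
\[
\HH^2(S_l)_\prim=\{g,g'\}^\perp,\qquad \HH^4(X)_\prim=\{H^2\}^\perp .
\]
Call $l\in F^\circ$ \emph{very general} if the Hodge classes of $S_l$ remain
Hodge under parallel transport along all paths in $F^\circ$. This excludes
countably many proper subvarieties, the Noether--Lefschetz loci.

\begin{thm}\label{cubic}
Let $l\in F^\circ$.

(i) $\HH^2(S_l)_\prim$ is stable under $\sigma$.

(ii) $\Phi_l:\HH^4(X)_\prim\to\Prym(\HH^2(S_l)_\prim,\sigma)(-1)$ is an
isomorphism of Hodge structures, and
$\langle\Phi_l\alpha,\Phi_l\beta\rangle=-\alpha\cdot\beta$.

(iii) $\Phi_l:\A_1(X)\to\Prym(\A_0(S_l),\sigma)$ is an isomorphism of uniquely
divisible groups.

(iv) With $K_l\cong\HH^1(G,T^2(S_l))$, there is an exact sequence
\[
0\to K_l\to\Br_2(X)\xrightarrow{\ \Phi_l\ }\Prym(\Br(S_l),\sigma)\to0 .
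\]

(v) The subgroup $K_l\subset\Br_2(X)$ is the same for all very general $l$. It is
contained in $K_{l'}$ for every $l'\in F^\circ$.
\end{thm}

\begin{proof}
Theorem \ref{general} applies to $\tilde X$. Indeed, $d=5$ and
$\HH^3(\tilde X)=\HH^5(\tilde X)=0$. Since $\sigma-1=\Phi\Psi$ factors through
$\HH^3(\tilde X)$, the involution acts trivially on $\HH^1(S_l)$. So
$\HH^1(S_l,\Q)=\HH^1(\Delta,\Q)$, which vanishes by the Lefschetz hyperplane
theorem.

By the blow-up formula, $\HH^4(\tilde X)$ is the orthogonal sum of
$\epsilon^*\HH^4(X)$ and the lattice spanned by $HE$ and $E^2$. Also
$\CH_1(\tilde X)=\epsilon^*\CH_1(X)\oplus\Z$, the second summand being detected
by intersection with $E$. Hence $\epsilon^*$ is an isomorphism on $\HH^4_\prim$,
on $\A_1$, on $T^4$ and, by \eqref{brauer}, on $\Br_2$.

At $l'\neq l$, the fiber of $\calV$ is an extension of $\pi^*\calO_B(-1)$ by the
one-dimensional space defining the point $l'\cap l$. So $g=h+g'$ and
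$\HH^2(S_l)_\prim=M^\perp$. Now (i)--(iv) follow from Lemma \ref{primitive} and
Theorem \ref{general}.

If $l$ is very general, parallel transport from $l$ to $l'$ induces a map
$T^2(S_l)\to T^2(S_{l'})$ carrying $\Phi_l$ to $\Phi_{l'}$. Tensoring with
$\Q/\Z$ gives $K_l\subset K_{l'}$. If $l'$ is very general too, equality follows
by symmetry.
\end{proof}

The next proposition, proved in Section \ref{sec:special}, shows that ``very
general'' cannot be weakened in (v). It also supplies examples with $K_l\neq0$,
whose existence is left open in \cite{shen}.

\begin{prop}\label{special}
Each $\beta\in\Br_2(X)[2]$ belongs to $K_l$ for a set of lines $l$ that is dense
in the classical topology. If $\Hdg^4(X)=\Z H^2$, as is the case for a very
general cubic, then $K_l\neq\Br_2(X)[2]$ for very general $l$. For such $X$ the
subgroup $K_l$ is not constant on any nonempty open subset of $F^\circ$.
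\end{prop}

\section{Conic bundles}

We return to a conic bundle $f:X\to B$, under the hypotheses of
\cite[Assumption 6.1]{shen}.

\begin{thm}\label{conic}
Suppose that Assumption \ref{assm} holds, that $d$ is odd and that
$\HH_1(S)=0$. Then (i), (ii) and (iii) of Theorem \ref{general} hold.
\end{thm}

\begin{proof}
It remains only to see that $\HH^5(X)$ has no $n$-torsion for any $n>1$.
Equivalently, every class in $\HH^4(X,\Z/n\Z)$ should lift to $\HH^4(X)$. By
Proposition \ref{cohomology}, this group is generated by $\zeta$, $[\Sigma]$ and
$\Psi(\HH^2(S,\Z/n\Z))$. The first two are integral classes. The others lift
because $\HH^3(S)\cong\HH_1(S)=0$.
\end{proof}

This is \cite[Theorem 6.8]{shen}, with the $2$-torsion summand in (ii) equal to
zero. The last term of the sequence (iii) is printed there as $\Br(S)$; the
intended group is its Prym part, as in \cite[Theorem 3.13]{shen}.

\section{Proof of Proposition \ref{special}}\label{sec:special}

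Fix $l\in F^\circ$. A superscript $+$ denotes $\sigma$-invariants, so that
$\HH^2(S_l,\C)^+=\HH^2(\Delta,\C)$. Consider the infinitesimal variation of
Hodge structure
\[
\mu:T_lF\otimes\HH^{2,0}(S_l)^+\longrightarrow\HH^{1,1}(S_l)^+ .
\]

\begin{lem}\label{ivhs}
The rank of $\mu$ is at least $12$. Some linear form on $\HH^{1,1}(S_l)^+$ pulls
back to a perfect pairing between $T_lF$ and $\HH^{2,0}(S_l)^+$.
\end{lem}

\begin{proof}
Given the normal bundle of $l$, there are coordinates $x_0,x_1,y_0,\dots,y_3$ in
which $l=\{y=0\}$ and $X$ has the equation
\[
P=z^tAz,\qquad z=\begin{pmatrix}x_0\\x_1\\1\end{pmatrix},\qquad
A=\begin{pmatrix}y_0&y_1&Q_0\\y_1&y_2&Q_1\\Q_0&Q_1&C\end{pmatrix}.
\]
Here $Q_0,Q_1$ are quadrics and $C$ is a cubic in $y$. The equation of $\Delta$
is $\delta=\det A$. Let $J$ be its Jacobian ideal and $I$ the ideal of the
nodes. By \cite[Theorem 2.2 and \S2.3]{dsw}, residues of rational forms with
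simple and double poles identify $\HH^{2,0}(\Delta)$ with the linear forms in
$y$, and $\HH^{1,1}(\Delta)_\prim$ with $(I/J)_6$. Differentiating these forms
gives $\mu(\theta\otimes y_j)=-y_j\dot\delta_\theta$ modulo $J$, where
$\dot\delta_\theta$ is the derivative of $\delta$ along $\theta$.

A vector $\theta\in T_lF$ is a quadruple of linear forms $\theta_i(x)$ with
$x_0^2\theta_0+2x_0x_1\theta_1+x_1^2\theta_2=0$. It changes $P$ to first order
by $\sum\theta_iP_{y_i}$, where subscripts denote partial derivatives. An
element of the source of $\mu$ is thus a quadruple of bilinear forms $w_i(x,y)$
with
\begin{equation}\label{tangent}
x_0^2w_0+2x_0x_1w_1+x_1^2w_2=0 .
\end{equation}

Let $W=\{P=P_{x_0}=P_{x_1}=0\}\subset\PP^5$ and $c=y_0y_2-y_1^2$. Off $l$, the
set $W$ agrees with $\Sigma$, and where $c\neq0$ the scheme $W$ is isomorphic to
$\Delta\cap\{c\ne0\}$. So $W$ is an irreducible, generically reduced complete
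intersection, and its three equations generate a prime ideal not containing
$c$. On $W$ we have $Az=0$, so the adjugate of $A$ is $c\,zz^t$. Jacobi's formula
for the derivative of a determinant then gives, on $W$,
\[
\dot\delta_\theta=c\sum\theta_iP_{y_i},\qquad \delta_{y_i}=c\,P_{y_i}.
\]

Suppose that $\mu(w)=0$. Then $\sum(w_i-r_i)P_{y_i}$ vanishes on $W$ for some
quadrics $r_i(y)$. By Euler's identity there is a linear form $m(x,y)$ with
$\sum(w_i-r_i-my_i)P_{y_i}\in(P_{x_0},P_{x_1})$. The six partials of $P$ form a
regular sequence, so their relations are generated by the Koszul relations.
Hence
\[
w_i-r_i-my_i\equiv\sum_kc_{ik}P_{y_k}\pmod{P_{x_0},P_{x_1}}
\]
for a constant skew-symmetric matrix $(c_{ik})$. Setting $y=0$ shows that
$c_{ik}=0$ for $k\le2$, and so for all $k$. Taking bilinear parts, we obtain
\[
w_i\in m(x,0)\,y_i+\C u_0+\C u_1,\qquad
u_0=x_0y_0+x_1y_1,\quad u_1=x_0y_1+x_1y_2 .
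\]
If $m(x,0)=0$, then \eqref{tangent} forces $w_0=w_1=w_2=0$, because $u_0$ and
$u_1$ are independent over $\C[x]$. Adding one solution for each of
$m(x,0)=x_0$ and $m(x,0)=x_1$, we see that $\ker\mu$ lies in the span of
\begin{gather*}
(0,0,0,u_0),\qquad
\bigl(-x_1y_1,\ \tfrac12(x_0y_1-x_1y_2),\ x_0y_2,\ x_0y_3\bigr),\\
(0,0,0,u_1),\qquad
\bigl(x_1y_0,\ \tfrac12(x_1y_1-x_0y_0),\ -x_0y_1,\ x_1y_3\bigr).
\end{gather*}
So $\mu$ has rank at least $16-4$. With brackets denoting coefficients, the form
\[
\lambda(w)=[x_1y_3]w_0+[x_0y_0]w_2+[x_0y_1]w_3-[x_1y_2]w_3
\]
kills these four vectors, so it factors through $\mu$. It is a perfect pairing,
because $[x_1]\theta_0$, $[x_0]\theta_2$, $[x_0]\theta_3$, $[x_1]\theta_3$ are
coordinates on $T_lF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
By the lemma there is a class $\kappa\in\HH^{1,1}(S_l)^+$ for which
$\bar\nabla\kappa:T_lF\to\HH^{0,2}(S_l)^+$ is onto. The condition is Zariski
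open in $\kappa$, so we may take $\kappa$ real. Let $O$ be any small ball around
$l$. By Green's criterion \cite[Proposition 5.20 and its proof]{voisinbook}, the
classes in $\HH^2(S_l,\R)^+$ that become of type $(1,1)$ somewhere in $O$
contain a nonempty open cone.

A fiber $\Pi\cong\PP^2$ of $E\to l$ satisfies $f_*[\Pi]=h$ and
$\epsilon_*[\Pi]=0$. By Proposition \ref{cohomology}, for every
$\alpha\in\HH^4(X)$ we can write $\epsilon^*\alpha=\Psi(a)+n[\Pi]$. Hence
\begin{equation}\label{last}
\alpha=\Psi_l(a),\qquad \Phi_l(\alpha)=(\sigma-1)a+n\Phi[\Pi],
\end{equation}
and the class $\Phi[\Pi]$ stays algebraic over $O$. Choose $\alpha$ with
$\beta=\alpha\otimes\frac12$. The open cone meets the lattice coset
$(\sigma+1)a+2\HH^2(S_l)^+$. So at some $l'\in O$ the class $\Phi_{l'}(\alpha)$
is congruent modulo $2$ to a Hodge class, which says that $\beta\in K_{l'}$.
This proves the density.

Now let $\Hdg^4(X)=\Z H^2$ and let $l$ be very general. The Hodge classes of
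$S_l$ are orthogonal to the image of $\mu$, since they remain Hodge. By
adjointness they are also orthogonal to $\Phi_l(\HH^{2,2}(X)_\prim)$, which is
anti-invariant of dimension $20$. As $h^{1,1}(S_l)=50$ by
\cite[Theorem 0.1]{huybrechts}, the Picard number of $S_l$ is at most
$50-12-20=18$.

On the other hand, $\Psi_l$ is onto by \eqref{last}. So its transpose $\Phi_l$
embeds $\HH^4(X)\cong\Z^{23}$ as a direct summand of $\HH^2(S_l)$ modulo
torsion. If $K_l=\Br_2(X)[2]$, this summand lies in
$\Hdg^2(S_l)+2\HH^2(S_l)$, and the Picard number is at least $23$. This
contradiction shows that $K_l\ne\Br_2(X)[2]$. The last assertion follows,
because every nonempty open set contains very general lines.
\end{proof}

\end{document}
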